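# A short proof of quantitative homogenization for Stokes flow in dilute perforated domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jing, Lu and Prange gave corrector estimates and convergence rates for the Stokes system in a periodically perforated domain, in the Darcy, Brinkman and Stokes regimes. Their proof uses periodic layer potentials. We give a short variational proof, in every dimension $d\ge2$, based on one divergence-free test field in the unit cell. It needs only Lipschitz holes and a Lipschitz limit velocity. One of their estimates, the subcritical pressure bound, is false as printed. We prove it with the missing corrector restored, and we find the exact order of the error without the corrector.

## 1. Results

### 1.1 Setting

Let $d\ge2$ and $Y=(-\frac12,\frac12)^d$. Let $T\subset B_{3/8}$ be a nonempty open Lipschitz set such that $\mathbb R^d\setminus\overline T$ is connected. Let $\Omega$ be a bounded Lipschitz domain, and put $\delta(x)=\operatorname{dist}(x,\partial\Omega)$ for $x\in\Omega$.

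Let $0<\varepsilon<1$ and $0<\eta\le1$. If $d=2$ we assume $\eta\le\frac12$; any fixed bound below $1$ would do. Set
$$
\kappa=\begin{cases}\eta^{(d-2)/2},&d\ge3,\\ |\log\eta|^{-1/2},&d=2,\end{cases}
\qquad \sigma=\frac\varepsilon\kappa,\qquad \mu=\min(1,\sigma).
$$
Constants $C,c>0$ depend only on $d,\Omega,T$. We often use that $\kappa\le C$, $\varepsilon\le C\sigma$ and $\eta^{d/2}\le C\kappa$. We write $\|\cdot\|_D$ for the $L^2(D)$ norm, omit $D$ when $D=\Omega$, and sum over repeated indices.

A cell $\varepsilon(z+Y)$, $z\in\mathbb Z^d$, is *perforated* if it lies in $\{\delta>\varepsilon\}$. The domain $\Omega^\varepsilon$ is obtained from $\Omega$ by removing the hole $\varepsilon(z+\eta\overline T)$ from each perforated cell. Fields in $H^1_0(\Omega^\varepsilon)$ are extended by zero. Given $f\in H^{-1}(\Omega)$, let
$$
-\Delta u^\varepsilon+\nabla p^\varepsilon=f,\quad \operatorname{div}u^\varepsilon=0\quad\text{in }\Omega^\varepsilon,\qquad u^\varepsilon\in H^1_0(\Omega^\varepsilon).
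$$

The cell correctors are the $Y$-periodic solutions of
$$
-\Delta v_k+\nabla q_k=\kappa^2e_k,\quad \operatorname{div}v_k=0\quad\text{in }Y\setminus\eta\overline T,\qquad v_k=0\quad\text{on }\partial(\eta T).
$$
Both are extended by zero to $\eta T$, and $\int_Yq_k=0$. Put $v_k^\varepsilon=v_k(\cdot/\varepsilon)$ and $q_k^\varepsilon=\varepsilon^{-1}q_k(\cdot/\varepsilon)$.

For $d=2$ let $M=4\pi I$. For $d\ge3$ let $M$ be the drag matrix of $T$, that is, the symmetric positive definite matrix with
$$
a\cdot Ma=\min\Big\{\int_{\mathbb R^d}|\nabla W|^2:\ W\in L^{2d/(d-2)}(\mathbb R^d),\ \operatorname{div}W=0,\ W=a\text{ on }T\Big\}.\tag{1}
$$

**Pressure convention.** When $p^\varepsilon$ is compared with some $p\in L^2(\Omega)$, we fix its constant by $\int_{\Omega^\varepsilon}(p^\varepsilon-p)=0$ and set $p^\varepsilon=p$ in the holes.

### 1.2 Statements

**Theorem 1 (correctors).** Let $r=2d/(d-2)$ if $d\ge3$, and $r=2$ if $d=2$. Then
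$$
\|\nabla v_k^\varepsilon\|+\|q_k^\varepsilon\|\le C\sigma^{-1},\qquad \|v_k^\varepsilon-M^{-1}e_k\|_{L^r(\Omega)}\le C\kappa .
$$
If $\varepsilon\to0$ and $\sigma\to\sigma_0\in(0,\infty)$, then $\nabla v_k^\varepsilon\rightharpoonup0$ in $L^2(\Omega)$.

**Theorem 2 (rates).** Let $p\in L^2(\Omega)$, let $u\in W^{1,\infty}(\Omega)$ be divergence-free, and put $L=\|u\|_{W^{1,\infty}}$.

**(a) Darcy.** Suppose that $\sigma\le1$, that $\partial\Omega$ is $C^1$, that $Mu+\nabla p=f$, and that $u\cdot n=0$ on $\partial\Omega$. Then
$$
\|\sigma^{-2}u^\varepsilon-u\|+\|p^\varepsilon-p\|\le C(\kappa+\sqrt\sigma)L .
$$

**(b) Brinkman.** Suppose that $-\Delta u+\sigma_0^{-2}Mu+\nabla p=f$ and $u=0$ on $\partial\Omega$. Then, with $\lambda=\sigma^2/\sigma_0^2$,
$$
\|u^\varepsilon-\lambda v_k^\varepsilon(Mu)^k\|_{H^1(\Omega)}+\|p^\varepsilon-p-\lambda q_k^\varepsilon(Mu)^k\|\le C\mu^{-2}\big(\kappa+|1-\lambda|\big)L .
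$$

**(c) Stokes.** Suppose that $\sigma\ge1$, that $-\Delta u+\nabla p=f$, and that $u=0$ on $\partial\Omega$. Then
$$
\|u^\varepsilon-v_k^\varepsilon(Mu)^k\|_{H^1(\Omega)}+\|p^\varepsilon-p-q_k^\varepsilon(Mu)^k\|\le C(\kappa+\sigma^{-2})L .
$$

In the critical regime as defined in [JLP], $\sigma$ is comparable to $1$, so the factor $\mu^{-2}$ in (b) is a constant.

**Proposition 3 (the pressure corrector in (c) is necessary).** In case (c), fix $(u,p)$ and let $\varepsilon\to0$ and $\sigma\to\infty$. Then
$$
c\|u\|\le\liminf\sigma\|p^\varepsilon-p\|\le\limsup\sigma\|p^\varepsilon-p\|\le C\|u\|.
$$

Theorems 1 and 2 are Theorems 1.1 and 1.2 of [JLP] under weaker hypotheses, with one correction. In [JLP], part (c) is printed without the term $q_k^\varepsilon(Mu)^k$, although that term appears in the proof. Since $\kappa+\sigma^{-2}=o(\sigma^{-1})$, Proposition 3 shows that the printed bound fails for every $u\ne0$. Our convention minimizes $\|p^\varepsilon-p\|$, so no other normalization or extension of $p^\varepsilon$ repairs it.

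**Remark on normalizations.** Suppose $\int_\Omega p=0$, and take $p^\varepsilon$ instead with mean zero and extended by zero. This changes $p^\varepsilon$ in $L^2$ by at most $C\|p\|_{\Omega\setminus\Omega^\varepsilon}$, which is at most $C\kappa\|p\|_{L^\infty}$. The example $u=0$, $f=\nabla p$ shows that such a term is then unavoidable. Also, the cell pressure $q_k^\varepsilon$ of [JLP] differs from ours in the fluid by a constant of size $O(\eta\kappa/\sigma)$. This affects none of the estimates.

### 1.3 Previous work and what is new

Tartar [T] derived Darcy's law for fixed $\eta$. Allaire [A1, A2], extending work of Cioranescu and Murat [CM], identified the three dilute regimes and proved error estimates with locally defined correctors. As noted in [JLP], his Darcy estimate requires $u=0$ on $\partial\Omega$. The periodic correctors were studied qualitatively in [A3] and [Lu].

For fixed $\eta$, Shen [S] proved the sharp rate $\sqrt\varepsilon$. Proofs by cut-off were given by Balazi, Allaire and Omnes [BAO] and, under weak regularity assumptions, by Lozinski [Lo]. These results do not cover $\eta\to0$.

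The only treatment I know of the full dilute statement is [JLP], which assumes $\partial T\in C^{1,\alpha}$, $\partial\Omega\in C^2$ and $u\in W^{2,\infty}$. It uses:

- Fredholm theory for singular Stokes layer potentials, in free space and on the torus;
- Allaire's restriction operator and Poincaré inequality, as quoted results;
- pointwise stress bounds for the correctors, to handle the holes missing near $\partial\Omega$;
- a separate error equation in each regime, each with a divergence error.

The proof below needs none of these as input. Its new features are the following.

1. One inequality for one test field (Lemma 4) yields the Poincaré inequality, the restriction operator and the corrector asymptotics, each in a few lines.
2. The restriction of a macroscopic field is itself the approximate solution. It is exactly divergence-free and is modified only in the perforated cells. So there is no divergence error and no term from the missing holes.
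3. One estimate (Proposition 7) covers all three regimes. It requires only an $H^1$ macroscopic field, so the Darcy boundary layer can be built in $\Omega$ with no reference to the holes.

We also obtain the stated rate $\kappa$ in (b) and (c). The computations in [JLP, Appendix D] end with the larger quantities $\sqrt\varepsilon$ and $\sqrt\varepsilon/\sigma$ in its place.

Several ingredients are borrowed. Truncating a one-hole flow at the cell scale comes from [CM, A1], and restriction operators come from [T, A1]. Divergence-free test fields built hole by hole appear in [DGR, H, GH]. A cut-off with gradient normal to $\partial\Omega$ was used in [WXZ] and then in [JLP].

## 2. Two textbook facts

Besides the Poincaré, Sobolev, trace and Hardy inequalities, we use two classical facts [G, Chapters III and V]. Neither involves $\varepsilon$ or $\eta$. From now on $B=B_{2/5}$, so that $\overline T\subset B$ and $\overline B\subset Y$.

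**(D) The divergence equation.** Let $D$ be a bounded Lipschitz domain. Let $g\in L^2(D)$ and $\psi\in H^{1/2}(\partial D)$ satisfy $\int_Dg=\int_{\partial D}\psi\cdot n$. Then there is $V\in H^1(D)$, linear in $(g,\psi)$, with
$$
\operatorname{div}V=g,\qquad V|_{\partial D}=\psi,\qquad \|V\|_{H^1(D)}\le C_D\big(\|g\|_D+\|\psi\|_{H^{1/2}(\partial D)}\big).
$$
We apply this only on the fixed domains $\Omega$, $Y$, $Y\setminus\overline B$, $Y\setminus\overline T$ and $B\setminus\overline T$.

**(E) Flow past one body, $d\ge3$.** The minimizer $W_a$ in (1) solves the homogeneous Stokes system outside $\overline T$, with a pressure $\Pi_a\in L^2$ that we extend by zero to $T$. The pair is linear in $a$. For $|x|\ge\frac25$ and $s\ge\frac25$,
$$
|W_a|+|x|\big(|\nabla W_a|+|\Pi_a|\big)\le C|a||x|^{2-d},\qquad \int_{\partial B_s}(\partial_nW_a-\Pi_an)=-Ma,\tag{2}
$$
$$
\Pi_a(x)=\frac{Ma\cdot x}{|\partial B_1|\,|x|^d}+O\big(|a||x|^{-d}\big).\tag{3}
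$$

We recall the reason. The distribution $F=-\Delta W_a+\nabla\Pi_a$ is supported in $\overline T$. Its convolution with the Stokeslet differs from $W_a$ by a tempered biharmonic field, hence by a polynomial. This polynomial lies in $L^{2d/(d-2)}$ near infinity, so it vanishes. This gives the decay, once the constant in $\Pi_a$ is chosen suitably.

The integral in (2) does not depend on $s$. Test the equation with $W_{a'}-a'$ on $B_s$ and let $s\to\infty$. Since $\int\nabla W_a:\nabla W_{a'}=a'\cdot Ma$, the integral equals $-Ma$. Thus $F$ has total mass $Ma$, which gives (3).

In [JLP], $M$ is written as $A_T^{-1}$, where $A_Te_j$ is the constant value on $T$ of a decaying Stokes flow with total force $e_j$. By (2), this is the same matrix.

## 3. The test field

Write
$$
\mathcal S_D(v,q;\phi)=\int_D\big(\nabla v:\nabla\phi-q\operatorname{div}\phi\big).
$$

**Lemma 4.** There are $h_a\in H_0^1(Y)$ and $\pi_a\in L^2(Y)$, linear in $a\in\mathbb R^d$, such that
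$$
\operatorname{div}h_a=0,\qquad (h_a,\pi_a)=(a,0)\ \text{ on }\eta T,\qquad \int_Y\pi_a=0,
$$
$$
\|h_a\|_{H^1(Y)}+\|\pi_a\|_Y\le C\kappa|a|.\tag{4}
$$
Moreover, for every $\phi\in H^1(Y)$ that vanishes on $\eta T$,
$$
\Big|\mathcal S_Y(h_a,\pi_a;\phi)+\kappa^2Ma\cdot\int_Y\phi\Big|\le C\kappa^2|a|\,\|\nabla\phi\|_Y.\tag{5}
$$

No condition is imposed on $\phi$ at $\partial Y$. This will let us apply (5) cell by cell.

*Proof.* The construction is linear in $a$, so we estimate it for $|a|=1$.

**Step 1: the inner flow.** We construct a divergence-free $w\in H^1(B)$ and a pressure $\omega$, equal to $(a,0)$ on $\eta T$, with the following properties. First,
$$
\begin{gathered}
\|\nabla w\|_{\eta B}+\|\omega\|_{\eta B}\le C\kappa,\qquad |w|\le C\kappa^2\ \text{ on }\partial B,\\
|\nabla w|+|\omega|\le C\kappa^2|y|^{1-d}\ \text{ outside }\eta B.
\end{gathered}\tag{6}
$$
Second, the traction $t=\partial_nw-\omega n$ on $\partial B$ satisfies, for $\phi$ as in the lemma,
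$$
\int_{\partial B}t=-\kappa^2Ma,\qquad \Big|\mathcal S_B(w,\omega;\phi)-\int_{\partial B}t\cdot\phi\Big|\le C\kappa^2\|\nabla\phi\|_B.\tag{7}
$$

For $d\ge3$, take $w=W_a(\cdot/\eta)$ and $\omega=\eta^{-1}\Pi_a(\cdot/\eta)$. Scaling (E) gives (6) and the first part of (7). The difference in the second part is zero by Green's formula.

For $d=2$, use the Stokeslet
$$
\Gamma_a(x)=-a\log|x|+\frac{(a\cdot x)x}{|x|^2},\qquad \gamma_a(x)=\frac{2a\cdot x}{|x|^2}.
$$
It solves the homogeneous Stokes system for $x\ne0$. On a circle centered at $0$ its flux is zero. Its traction there is $-(a+2(a\cdot n)n)/|x|$, which integrates to $-4\pi a=-Ma$.

By (D) on $B\setminus\overline T$, there is a divergence-free $W\in H^1_{\rm loc}(\mathbb R^2)$, independent of $\eta$, that equals $0$ on $T$ and $\Gamma_a$ outside $B$. Put
$$
w=a+\kappa^2W(\cdot/\eta),\qquad \omega=\kappa^2\gamma_a\mathbf 1_{\mathbb R^2\setminus\eta B}.
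$$
Since $\kappa^2\log\eta=-1$, we have $w=\kappa^2\Gamma_a$ outside $\eta B$. Also $\|\nabla w\|_{\eta B}\le C\kappa^2$. This gives (6) and the first part of (7). By Green's formula on $B\setminus\eta B$, the difference in the second part is at most
$$
C\kappa^2\Big(\|\nabla\phi\|_{\eta B}+\eta^{-1}\int_{\partial(\eta B)}|\phi|\Big)\le C\kappa^2\|\nabla\phi\|_{\eta B}.
$$
The last step uses the trace and Poincaré inequalities on $B$ for $\phi(\eta\,\cdot)$, which vanishes on $T$.

In all dimensions, integrating (6) and using $\eta^{d/2}\le C\kappa$ gives
$$
\|\nabla w\|_B+\|\omega\|_B\le C\kappa,\qquad \|\omega\|_{L^1(B)}\le C\kappa^2.
$$

**Step 2: truncation.** Set $h_a=w$ on $B$. On $\partial B$, the field $w$ has zero flux and $C^1$ norm at most $C\kappa^2$. So (D) extends $h_a$ to a divergence-free field in $H^1_0(Y)$ with $\|\nabla h_a\|_{Y\setminus B}\le C\kappa^2$.

Set $\pi_a=\omega\mathbf 1_B-m\mathbf 1_{Y\setminus\eta T}$, where the constant $m$ makes the mean zero. Then $|m|\le C\kappa^2$, and (4) follows.

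By (7), the expression in (5) equals
$$
\int_{\partial B}t\cdot\Big(\phi-\int_Y\phi\Big)+O\big(\kappa^2\|\nabla\phi\|_Y\big).
$$
Since $|t|\le C\kappa^2$, the trace and Poincaré inequalities on $Y$ give (5). ∎

## 4. Three consequences

### 4.1 The Poincaré inequality

Let $\phi\in H^1(Y)$ vanish on $\eta T$. Taking $a=M^{-1}\int_Y\phi$ in (4) and (5) gives $\kappa|\int_Y\phi|\le C\|\nabla\phi\|_Y$. Hence
$$
\kappa\|\phi\|_Y\le C\|\nabla\phi\|_Y.\tag{8}
$$

### 4.2 The restriction operator

**Lemma 5.** Let $U\in H^1(Y)$ be divergence-free in $\eta T$, and let $a$ be its mean over $\eta Y$. There is a divergence-free $b\in H_0^1(\eta Y)$, linear in $U$, with $b=U-a$ on $\eta T$. Moreover,
$$
\|b\|_{H^1(Y)}\le C\|\nabla U\|_{\eta Y},\qquad \kappa\|U-a\|_Y\le C\|\nabla U\|_Y.
$$

*Proof.* The field $\widetilde U=U(\eta\,\cdot)-a$ satisfies $\|\widetilde U\|_{H^1(Y)}\le C\|\nabla\widetilde U\|_Y$ and has zero flux through $\partial T$. By (D) on $Y\setminus\overline T$, its restriction to $T$ extends to a divergence-free $\widetilde b\in H^1_0(Y)$ with $\|\nabla\widetilde b\|_Y\le C\|\nabla\widetilde U\|_Y$. Put $b=\widetilde b(\cdot/\eta)$. The two gradient norms scale in the same way, which gives the first bound. For the second, apply (8) to $U-a-b$. ∎

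Define
$$
R_YU=U-h_a-b.
$$
This field vanishes on $\eta T$. It has the same divergence as $U$ and the same trace on $\partial Y$. By (4) and Lemma 5, $\|\nabla R_YU\|_Y\le C\|U\|_{H^1(Y)}$.

We now apply this construction in every perforated cell. Extend $h_a$ and $\pi_a$ periodically. For a function $A:\Omega\to\mathbb R^d$, write
$$
h_A^\varepsilon(x)=h_{A(x)}(x/\varepsilon),\qquad \pi_A^\varepsilon(x)=\varepsilon^{-1}\pi_{A(x)}(x/\varepsilon).\tag{9}
$$

Let $U\in H_0^1(\Omega)$ be divergence-free in the holes. On each perforated cell $\varepsilon(z+Y)$, let $\overline U$ be the mean of $U$ over the small cube $\varepsilon(z+\eta Y)$. Elsewhere let $\overline U=0$. Let $N$ be the union of these small cubes, so that $|N|\le C\eta^d$. Let $b^\varepsilon$ be the sum of the rescaled fields $b$ from Lemma 5. Then
$$
RU:=U-h^\varepsilon_{\overline U}-b^\varepsilon\in H_0^1(\Omega^\varepsilon),\qquad \operatorname{div}RU=\operatorname{div}U.
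$$
Scaling and summing over the cells gives
$$
\begin{gathered}
\|\nabla b^\varepsilon\|+\varepsilon^{-1}\|b^\varepsilon\|\le C\|\nabla U\|_N,\\
\|\nabla h^\varepsilon_{\overline U}\|+\varepsilon^{-1}\|h^\varepsilon_{\overline U}\|+\|\pi^\varepsilon_{\overline U}\|\le C\sigma^{-1}\|\overline U\|.
\end{gathered}\tag{10}
$$
We also have
$$
\|U-\overline U\|\le C\sigma\|\nabla U\|,\qquad \|\phi\|\le C\mu\|\nabla\phi\|\quad\text{for }\phi\in H^1_0(\Omega^\varepsilon).\tag{11}
$$
Indeed, on the perforated cells both bounds hold with the factor $C\sigma$, by Lemma 5 and (8). Almost everywhere else $\delta\le C\varepsilon\le C\sigma$, and Hardy's inequality $\|U/\delta\|\le C\|\nabla U\|$ on $H^1_0(\Omega)$ applies. Poincaré's inequality on $\Omega$ then replaces $\sigma$ by $\mu$ in the second bound.

Together, (10) and (11) give $\|\nabla RU\|\le C\mu^{-1}\|\nabla U\|$.

### 4.3 The energy estimate

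**Lemma 6.** Let $\zeta\in H^1_0(\Omega^\varepsilon)$ be divergence-free. Let $\tau\in L^2(\Omega)$ have mean zero and vanish in the holes. If
$$
|\mathcal S_\Omega(\zeta,\tau;\phi)|\le\rho\|\nabla\phi\|\qquad\text{for all }\phi\in H^1_0(\Omega^\varepsilon),
$$
then $\|\nabla\zeta\|+\mu\|\tau\|\le C\rho$.

The same holds on $Y$, with $1$ in place of $\mu$, if $H^1_0(\Omega^\varepsilon)$ is replaced by the space of periodic $H^1$ fields that vanish on $\eta T$.

*Proof.* Taking $\phi=\zeta$ gives $\|\nabla\zeta\|\le\rho$. By (D), choose $U\in H^1_0(\Omega)$ with $\operatorname{div}U=\tau$ and $\|\nabla U\|\le C\|\tau\|$. Taking $\phi=RU$ gives
$$
\|\tau\|^2\le2\rho\|\nabla RU\|\le C\rho\mu^{-1}\|\tau\|.
$$
On $Y$, choose $U\in H^1_0(Y)$ in the same way and take $\phi=R_YU$. ∎

## 5. Proof of Theorem 1

Define the periodic pair
$$
\zeta_a=v_k(Ma)^k-a+h_a,\qquad \tau_a=q_k(Ma)^k+\pi_a.
$$
Both vanish on $\eta T$, the field $\zeta_a$ is divergence-free, and $\tau_a$ has mean zero. For periodic $\phi$ vanishing on $\eta T$, the cell equation shows that $\mathcal S_Y(\zeta_a,\tau_a;\phi)$ is exactly the expression in (5). Lemma 6 and (8) therefore give
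$$
\|\nabla\zeta_a\|_Y+\kappa\|\zeta_a\|_Y+\|\tau_a\|_Y\le C\kappa^2|a|.\tag{12}
$$
Taking $a=M^{-1}e_k$ and using (4), we obtain
$$
\|v_k-M^{-1}e_k\|_{H^1(Y)}+\|q_k\|_Y\le C\kappa .
$$

For periodic $F$ and $1\le s<\infty$ we have $\|F(\cdot/\varepsilon)\|_{L^s(\Omega)}\le C\|F\|_{L^s(Y)}$. Together with the embedding $H^1(Y)\subset L^r(Y)$, this proves the two estimates.

If $\sigma\to\sigma_0\in(0,\infty)$, then $\kappa\to0$. So $v_k^\varepsilon$ is bounded in $H^1(\Omega)$ and converges in $L^2$ to a constant. Hence $\nabla v_k^\varepsilon\rightharpoonup0$. ∎

## 6. Proof of Theorem 2

### 6.1 One estimate for all regimes

For $G\in H^{-1}(\Omega)$, put
$$
\|G\|_*=\sup\{\langle G,\phi\rangle:\ \phi\in H_0^1(\Omega^\varepsilon),\ \|\nabla\phi\|\le1\}.
$$

**Proposition 7.** Let $U\in H_0^1(\Omega)$ be divergence-free, let $p\in L^2(\Omega)$, and put
$$
G=f+\Delta U-\sigma^{-2}MU-\nabla p.
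$$
Then
$$
\|\nabla(u^\varepsilon-RU)\|+\mu\|p^\varepsilon-p+\pi^\varepsilon_{\overline U}\|
\le C\Big(\|G\|_*+\|\nabla U\|_N+\frac{\|U-\overline U\|+\kappa\|U\|}{\sigma}\Big).
$$

*Proof.* Put $\zeta=u^\varepsilon-RU$ and $\tau=p^\varepsilon-p+\pi^\varepsilon_{\overline U}$. Then $\zeta\in H^1_0(\Omega^\varepsilon)$ is divergence-free, and $\tau$ has mean zero and vanishes in the holes. For $\phi\in H_0^1(\Omega^\varepsilon)$,
$$
\begin{aligned}
\mathcal S_\Omega(\zeta,\tau;\phi)={}&\langle G,\phi\rangle+\int_\Omega\nabla b^\varepsilon:\nabla\phi+\sigma^{-2}\int_\Omega M(U-\overline U)\cdot\phi\\
&+\Big[\mathcal S_\Omega(h^\varepsilon_{\overline U},\pi^\varepsilon_{\overline U};\phi)+\sigma^{-2}\int_\Omega M\overline U\cdot\phi\Big].
\end{aligned}
$$
By (10) and (11), the first three terms are bounded by
$$
C\big(\|G\|_*+\|\nabla U\|_N+\sigma^{-1}\|U-\overline U\|\big)\|\nabla\phi\|.
$$
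The bracket is a sum over the perforated cells $Q$. By (5), rescaled, the contribution of $Q$ is at most $C\kappa^2\varepsilon^{-1}\|\overline U\|_Q\|\nabla\phi\|_Q$. So the bracket is at most $C\kappa\sigma^{-1}\|\overline U\|\|\nabla\phi\|$. Since $\kappa\|\overline U\|\le\kappa\|U\|+C\|U-\overline U\|$, Lemma 6 finishes the proof. ∎

It remains to choose $U$ in each regime.

### 6.2 The Darcy regime

Here $\mu=\sigma$. We first approximate $u$ by a divergence-free field in $H^1_0(\Omega)$.

Let $\theta=\min(1,\delta/\sigma)$. For almost every $x\in\Omega$ we have $\nabla\delta(x)=-n(x')$, where $x'$ is the nearest boundary point. Since $u(x')\cdot n(x')=0$,
$$
|u(x)\cdot\nabla\delta(x)|\le|u(x)-u(x')|\le L\delta(x).
$$
Thus $|\operatorname{div}(\theta u)|\le L\mathbf 1_{\{\delta<\sigma\}}$, and the set $\{\delta<\sigma\}$ has measure at most $C\sigma$. By (D), there is $V\in H^1_0(\Omega)$ with $\operatorname{div}V=\operatorname{div}(\theta u)$ and $\|V\|_{H^1}\le C\sqrt\sigma L$. The field $U=\theta u-V\in H^1_0(\Omega)$ is divergence-free, and
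$$
E:=\|u-U\|+\sigma\|\nabla U\|+\kappa\|U\|\le C(\sqrt\sigma+\kappa)L.
$$

Apply Proposition 7 to $\sigma^2U$. Then $G=M(u-U)+\sigma^2\Delta U$. By (11), the right-hand side of the proposition is at most $C\sigma E$. Using (11) once more on the left,
$$
\|\sigma^{-2}u^\varepsilon-RU\|+\|p^\varepsilon-p+\sigma^2\pi^\varepsilon_{\overline U}\|\le CE.
$$
Finally, (10), (11) and $\|U\|\le C\|\nabla U\|$ give
$$
\|RU-U\|+\sigma^2\|\pi^\varepsilon_{\overline U}\|\le C\varepsilon\|\nabla U\|+C(\kappa+\sigma)\|\overline U\|\le CE.
$$
The triangle inequality proves (a).

### 6.3 The Brinkman and Stokes regimes

Let $U\in W^{1,\infty}(\Omega)$ be divergence-free and vanish on $\partial\Omega$. Put $\ell=\|U\|_{W^{1,\infty}}$. Then
$$
\|U-\overline U\|_{L^\infty(\Omega)}\le C\varepsilon\ell,\qquad \|\nabla U\|_N\le C\eta^{d/2}\ell\le C\kappa\ell.\tag{13}
$$
Outside the perforated cells, the first bound holds because $|U|\le\ell\delta\le C\varepsilon\ell$ there. Proposition 7 now gives
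$$
\|\nabla(u^\varepsilon-RU)\|+\mu\|p^\varepsilon-p+\pi^\varepsilon_{\overline U}\|\le C\big(\|G\|_*+\mu^{-1}\kappa\ell\big).\tag{14}
$$

To express this with the periodic correctors, define $\zeta^\varepsilon_U$ and $\tau^\varepsilon_U$ from $\zeta_a$ and $\tau_a$ as in (9). By the definitions,
$$
v_k^\varepsilon(MU)^k-RU=\zeta_U^\varepsilon-h^\varepsilon_{U-\overline U}+b^\varepsilon,\qquad
q_k^\varepsilon(MU)^k+\pi^\varepsilon_{\overline U}=\tau_U^\varepsilon-\pi^\varepsilon_{U-\overline U}.
$$
All terms in the first identity lie in $H^1(\Omega)$, so we may compute their gradients cell by cell. From (4), (10), (12) and (13),
$$
\begin{gathered}
\|\nabla\zeta^\varepsilon_U\|+\|\tau^\varepsilon_U\|\le C(\varepsilon^{-1}\kappa^2+\kappa)\ell\le C\mu^{-1}\kappa\ell,\\
\|\nabla h^\varepsilon_{U-\overline U}\|+\|\pi^\varepsilon_{U-\overline U}\|+\|\nabla b^\varepsilon\|\le C\kappa\ell.
\end{gathered}
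$$
Combining these bounds with (14) and Poincaré's inequality in $H^1_0(\Omega)$, we get
$$
\|u^\varepsilon-v_k^\varepsilon(MU)^k\|_{H^1(\Omega)}+\mu\|p^\varepsilon-p-q_k^\varepsilon(MU)^k\|\le C\big(\|G\|_*+\mu^{-1}\kappa\ell\big).
$$

For (b), take $U=\lambda u$. Then $G=(\lambda-1)\Delta u$, so $\|G\|_*\le C|1-\lambda|L$. Also $\kappa\ell=\kappa\lambda L\le C(\kappa+|1-\lambda|)L$.

For (c), take $U=u$. Then $\mu=1$ and $G=-\sigma^{-2}Mu$, so $\|G\|_*\le C\sigma^{-2}L$.

This proves Theorem 2. ∎

## 7. Proof of Proposition 3

Here $\kappa=\varepsilon/\sigma=o(\sigma^{-1})$, and so $\eta\to0$. By (14) with $U=u$,
$$
\|p^\varepsilon-p+\pi^\varepsilon_{\overline u}\|\le C(\kappa+\sigma^{-2})L=o(\sigma^{-1}).\tag{15}
$$

We claim that $\|\pi_a\|_Y\ge c\kappa|a|$ for small $\eta$. In the proof of Lemma 4, $\pi_a$ differs from $\omega\mathbf 1_B$ by $O(\kappa^2|a|)$, so it suffices to bound $\|\omega\|_B$ from below.

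- If $d=2$, direct integration gives $\|\omega\|_B^2=4\pi\kappa^4|\log\eta|\,|a|^2=4\pi\kappa^2|a|^2$.
- If $d\ge3$, then $\|\omega\|_B=\kappa\|\Pi_a\|_{\eta^{-1}B}$. By (3) and the invertibility of $M$, the norm of $\Pi_a$ on a sufficiently large fixed ball is at least $c|a|$.

This proves the claim. Summing over the perforated cells and using (10), we obtain
$$
c\|\overline u\|\le\sigma\|\pi^\varepsilon_{\overline u}\|\le C\|\overline u\|.
$$
By (13), $\|\overline u\|\to\|u\|$. The proposition now follows from (15). ∎
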